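# Sharp limits on the echo dephasing of a quantum two-level system by spectral diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dephasing of a high-frequency two-level system (TLS) by thermal fluctuators in one given sample, with neither a disorder average nor a Gaussian approximation. For independent fluctuators we derive an optimal inequality between the echo and Ramsey signals, which gives a measurable lower bound on the fastest relaxation rate $\gamma_m$ of the bath. For independent TLSs of arbitrary bias we also find the largest possible exponent $\beta$ in the strain dependence $\Gamma_E\propto|\Delta_p|^\beta$ of the echo dephasing rate. It is $2/3$ for a slow bath, and a nearly quadratic law requires $\gamma_m\ge4\Gamma_E/(2-\beta)$, where the constant 4 cannot be increased. Both types of limit are extended, with explicit corrections, to interacting baths of any size. Fast fluctuations, previously proposed as one possible origin of the echo decay of tunneling defects, are thus shown to be necessary.

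## I. Introduction

Amorphous solids at low temperature contain tunneling two-level systems (TLSs). The standard tunneling model (STM) assigns to each a bias $\Delta$, a tunnel splitting $\Delta_0$ and a coupling to strain [1]. TLSs with splittings below the temperature $T$ switch at random, and their dipolar fields make the splittings of other TLSs fluctuate. This process is known as spectral diffusion [2,3].

Superconducting qubits allow it to be observed on a single defect. Lisenfeld *et al.* [4] tuned the bias $\Delta_p$ of a probed TLS by strain and reported two features near $\Delta_p=0$:

1. The Ramsey dephasing rate $\Gamma_R$ is approximately linear in $|\Delta_p|$.
2. The echo dephasing rate $\Gamma_E$ is much smaller and, for three of four defects, quadratic in $\Delta_p$.

Matityahu, Shnirman, Schön and Schechter [5] explained the first feature within the STM. For the echo they averaged over independent, unbiased, uniformly placed TLSs and found $\Gamma_E\propto|\Delta_p|^{1/2}$ in three dimensions and $|\Delta_p|^{2/5}$ in two, with too small a magnitude. They then showed that a few fast TLSs, of the type proposed in Ref. [6], could account for the data. This does not establish that fast TLSs are needed. An untypical sample, a different distribution of couplings, or interactions within the bath might serve equally well.

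Other work leaves this question open. Exact signals are known for a single fluctuator [7,8], and decay laws for ensembles with prescribed distributions [3,9]. Those laws often fail to self-average [9], and baths with nearly equal noise spectra can have very different coherence times [10]. Rabi measurements gave an upper estimate for the rate of an assumed fast fluctuator [11]. Interacting baths have recently been treated by approximate cluster and kinetic methods [12]. Closest to our approach is the strong-collision model of magnetic resonance, in which the echo is determined by the free induction decay [13]. That model has a single relaxation rate and does not describe a bath of many fluctuators.

Here we derive bounds that hold in every sample. Let $\chi_R$ and $\chi_E$ be the Ramsey and echo decay exponents, and let $\gamma_m$ be the fastest relaxation rate among the fluctuators. For independent fluctuators we prove

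$$\dot\chi_E(t)\le\gamma_m\left[2\chi_R(t/2)-\chi_E(t)\right],$$

and for unbiased TLSs, the model of Ref. [5], we prove $\gamma_m\ge6\Gamma_E^3/\Gamma_R^2$. We also determine the maximal strain exponent of the echo for every value of $\gamma_mt$. These bounds are optimal. We then show how far interactions can modify them.

Section II defines the model. Section III treats independent fluctuators and compares with experiment, Sec. IV treats interacting ones, and Sec. V gives our conclusions. Three longer estimates are placed in appendices.

## II. The model

### A. Decoherence

We set $\hbar=k_B=1$ and describe the probed TLS, as in Ref. [5], by

$$\hat H=\tfrac12\left[E_p+X(t)\right]\hat\sigma_z,\qquad X\propto\lambda\equiv|\Delta_p|/E_p. \tag{1}$$

The field $X$ is a real function of the bath configuration $\sigma$. The configuration follows a stationary Markov process on a finite set, with generator $L$ and equilibrium distribution $P$, and obeys detailed balance. Brackets denote the average over $P$ in one sample, and $\|f\|^2=\langle|f|^2\rangle$.

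Let $\nu(\sigma,\sigma')=\nu(\sigma',\sigma)$ be the mean number of transitions $\sigma\to\sigma'$ per unit time. Then

$$\mathcal E(f,g)\equiv-\langle f^*Lg\rangle=\tfrac12\sum_{\sigma,\sigma'}\nu(\sigma,\sigma')[f(\sigma)-f(\sigma')]^*[g(\sigma)-g(\sigma')] \tag{2}$$

is a nonnegative form. We write $\mathcal E(f)=\mathcal E(f,f)$.

The mean phase factor $\psi(s)$ accumulated in time $s$, as a function of the initial configuration, obeys

$$\dot\psi=(L+iX)\psi,\qquad\psi(0)=1. \tag{3}$$

Given the configuration at the midpoint of a sequence, the forward and backward histories are independent and have the same law. This gives the standard representation of the Ramsey and echo signals,

$$F_R(s)=\langle\psi(s)\rangle,\qquad F_R(2s)=\langle\psi(s)^2\rangle,\qquad F_E(2s)=\|\psi(s)\|^2. \tag{4}$$

Hence $|F_R(t)|\le F_E(t)$, and

$$\dot F_E(t)=-\mathcal E(\psi(t/2)). \tag{5}$$

We define $\chi_R=-\ln|F_R|$ and $\chi_E=-\ln F_E$. The times at which they first reach 1 are $T_R=1/\Gamma_R$ and $T_E=1/\Gamma_E\ge T_R$. The strain exponent is

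$$\beta(t)=\frac{\lambda\,\partial_\lambda\chi_E}{t\,\partial_t\chi_E}, \tag{6}$$

with the bath parameters held fixed. At $t=T_E$ it equals $d\ln\Gamma_E/d\ln\lambda$. A bound $\beta\le c$ will mean $\lambda\partial_\lambda\chi_E\le c\,t\partial_t\chi_E$, which also makes sense on plateaus of the echo.

### B. A single TLS and the Gaussian limit

Consider $X=v\sigma$ with $\sigma=\pm1$ and $\langle\sigma\rangle=m$. Let $\gamma$ be the relaxation rate, that is, the sum of the two switching rates. Writing $\psi=e^{ivms}[\psi_0+\psi_1(\sigma-m)/\sqrt{1-m^2}]$, we obtain

$$\dot\psi_0=ig\psi_1,\qquad\dot\psi_1=ig\psi_0-(\gamma+2ivm)\psi_1,\qquad g=v\sqrt{1-m^2}. \tag{7}$$

Many weakly coupled, unbiased TLSs with a common $\gamma$ and total variance $v^2$ produce Ornstein–Uhlenbeck noise. Its known decay exponents are [2,14]

$$\chi_R^G=\frac{v^2}{\gamma^2}\left(\gamma t-1+e^{-\gamma t}\right),\qquad\chi_E^G=\frac{v^2}{\gamma^2}\left(\gamma t-3+4e^{-\gamma t/2}-e^{-\gamma t}\right). \tag{8}$$

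## III. Dephasing by independent fluctuators

### A. Magnitude of the echo dephasing

Let the bath consist of independent units, with $X=\sum_jX_j(\sigma_j)$. A unit may be a TLS, a multilevel defect, or a strongly coupled cluster. Let $\gamma_j$ be the largest eigenvalue of $-L_j$, and let $\gamma_m=\max_j\gamma_j$. The signals factorize into contributions $f_{R,j}$ and $f_{E,j}$, so the exponents add.

Since $L_j$ annihilates constants, $\mathcal E_j(f)\le\gamma_j(\|f\|^2-|\langle f\rangle|^2)$. Equations (4) and (5) then give

$$\dot\chi_{E,j}(t)\le\gamma_j\left(1-e^{-d_j}\right)\le\gamma_jd_j,\qquad d_j\equiv\ln\frac{f_{E,j}(t)}{|f_{R,j}(t/2)|^2}\ge0. \tag{9}$$

For a unit with a single relaxation rate, the first relation is an equality and is the strong-collision result [13]. The advantage of $d_j$ is that it is additive, and its sum involves only measured signals. Summing over $j$ gives

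$$\boxed{\dot\chi_E(t)\le\gamma_m\left[2\chi_R(t/2)-\chi_E(t)\right].} \tag{10}$$

For the noise (8), both sides equal $(v^2/\gamma)(1-e^{-\gamma t/2})^2$. The bound is therefore optimal at every time.

Since every $d_j$ is nonnegative, the sum may also be restricted to the units with $\gamma_j\le\gamma_c$. Whatever else the bath contains, their share of the echo exponent obeys

$$\chi_E^{\rm slow}(t)\le4\gamma_c\int_0^{t/2}\chi_R(s)\,ds. \tag{11}$$

For unbiased TLSs the two dephasing rates alone suffice. Appendix A shows that

$$\boxed{\gamma_m\ge6\,\Gamma_E^3/\Gamma_R^2} \tag{12}$$

for any number of TLSs, with any couplings and rates. The noise (8) attains equality as $\gamma/v\to0$.

### B. Strain dependence of the echo dephasing rate

We now take each unit to be a TLS of arbitrary bias. The exponent (6) is an average of single-TLS exponents $\beta_j$ with the nonnegative weights $\partial_t\chi_{E,j}$. It is thus enough to bound $\beta_j$. The main step is to reduce a biased TLS to unbiased ones.

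Equation (7) gives $|\psi_1(s)|^2=g^2e^{-\gamma s}|\sinh(\Omega s)/\Omega|^2$, with $\Omega^2=\gamma^2/4-v^2+i\gamma vm$. Introduce

$$x=\gamma t/2,\qquad w_+=(t\,{\rm Re}\,\Omega)^2,\qquad w_-=-(t\,{\rm Im}\,\Omega)^2.$$

The $w_\pm$ are the roots of

$$\Pi(w)=w(w-x^2)+v^2t^2(w-x^2m^2).$$

Since $\Pi(0)\le0\le\Pi(x^2)$, they satisfy $w_-\le0\le w_+\le x^2$. Define the weights $r_\pm=|w_\pm|/(w_+-w_-)$, which sum to 1, and the entire functions

$$C(w)=\frac{\cosh\sqrt w-1}{w},\qquad G(w)=1+x\frac{\sinh\sqrt w}{\sqrt w}+x^2C(w). \tag{13}$$

Subscripts $\pm$ will denote values at $w_\pm$, and degenerate cases follow by continuity. The echo $f$ of this TLS obeys $\dot f=-\gamma|\psi_1(t/2)|^2$, or

$$-t\,\partial_tf=x(gt)^2e^{-x}(r_+C_++r_-C_-). \tag{14}$$

For $m=0$ the known solution [7] is $f=e^{-x}G(w)$ with $w=x^2-v^2t^2$. It satisfies $t\partial_t[e^{-x}G]=-x(x^2-w)e^{-x}C$. The weights $r_\pm$ do not depend on time, so Eq. (14) integrates to

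$$1-f=(gt)^2(r_+I_++r_-I_-)=(gt)^2\oint\frac{dw}{2\pi i}\frac{wI(w)}{\Pi(w)},\qquad I=\frac{1-e^{-x}G}{x^2-w}. \tag{15}$$

The function $I$ is entire, and the contour encloses both roots. We now use $v\partial_v(v^2/\Pi)=2v^2w(w-x^2)/\Pi^2$ and $\oint w^2\Pi^{-2}dw=0$, and evaluate the two double poles. The result is

$$\beta_j=\frac2x\,\frac{r_+^2G_+'+r_-^2G_-'+2r_+r_-\overline{G'}}{r_+C_++r_-C_-}, \tag{16}$$

where the bar denotes the mean over $[w_-,w_+]$.

For an unbiased TLS this reduces to $b(x,w)\equiv2G'/(xC)$. With $\zeta=\sqrt w$ and $k_n=(2\pi n)^2$,

$$b=1+\frac1{\cosh\zeta-1}+\frac{x-1}{\zeta}\coth\frac\zeta2-\frac{2x}{\zeta^2}=1+\sum_{n\ge1}\left[\frac{4x}{w+k_n}-\frac{8k_n}{(w+k_n)^2}\right]. \tag{17}$$

The second form follows from the partial-fraction expansion of $\coth$ and its derivative. The largest exponent of an unbiased TLS with $\gamma t\le a$ is

$$\beta_{\max}(a)=\sup\{b(x,w):0<x\le a/2,\ w\le x^2\}.$$

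To pass to a biased TLS we need the inequality

$$\overline C\le\tfrac12(C_++C_-). \tag{18}$$

The product formula $C=\frac12\prod_n(1+w/k_n)^2$ shows that $C$ is convex for $w\ge-k_1$. This proves Eq. (18) when $w_-\ge-k_1$. Otherwise, the mean of $C$ over $[-k_1,w_+]$ is at most $C_+/2$, because $C(-k_1)=0$. On the rest of the interval, $0\le C\le2/k_1<C_+/2$. So Eq. (18) holds in both cases.

Throughout $[w_-,w_+]$ we have $2G'/x\le\beta_{\max}C$. By Eq. (18), the numerator of Eq. (16), including the factor $2/x$, is at most

$$\beta_{\max}\left[r_+^2C_++r_-^2C_-+r_+r_-(C_++C_-)\right]=\beta_{\max}(r_+C_++r_-C_-).$$

Every bath of independent TLSs therefore obeys

$$\boxed{\beta(t)\le\beta_{\max}(\gamma_mt).} \tag{19}$$

The bound is optimal for every $\gamma_mt$, since a single unbiased TLS approaches it.

We next evaluate $\beta_{\max}$. The derivative of the $n$th term in Eq. (17) with respect to $w$ is $4[4k_n-x(w+k_n)]/(w+k_n)^3$. For $x\le3$ it is positive on $-k_1<w\le x^2$. For $w=-z^2<-k_1$, we set $c=\cot(z/2)$ and find

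$$b=\frac{1-c^2}2+\frac{(1-x)c}z+\frac{2x}{z^2}\le\frac12+\frac{(1+x)^2}{2z^2}\le\frac23+\frac x6=b(x,0).$$

The maximum over $w$ is thus at $w=x^2$, which is the weak-coupling limit. For $w\ge0$, $b$ also increases with $x$. Hence, for $a\le6$,

$$\beta_{\max}(a)=\frac{2(a-3+4e^{-a/2}-e^{-a})}{a(1-e^{-a/2})^2}=\frac23+\frac a{12}+O(a^2). \tag{20}$$

In this range the noise (8) attains the bound at any signal level, including $t=T_E$. The exponents $1/2$ and $2/5$ of Ref. [5] are instances of a general limit: **no arrangement of slow independent TLSs gives a strain exponent above $2/3+O(\gamma_mt)$.**

For arbitrary $x$, the $n$th term of Eq. (17) is at most $x^2/2k_n$. Summing over $n$ gives

$$\beta_{\max}(a)\le1+a^2/192. \tag{21}$$

For a fast bath, a stronger bound holds as long as the echo has not fallen below $1/e$. Appendix B shows that

$$\beta(t)\le\max\left\{\frac74,\ 2-\frac4{\gamma_mt}\right\}\qquad(t\le T_E). \tag{22}$$

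An exactly quadratic law is thus impossible at finite $\gamma_m$, and a measured exponent $\beta(T_E)>7/4$ implies

$$\boxed{\gamma_m\ge\frac{4\,\Gamma_E}{2-\beta}.} \tag{23}$$

A single unbiased TLS attains equality asymptotically as $\beta\to2$.

### C. Comparison with experiment

Reference [4] fitted exponential decays with $\Gamma_E=A\lambda^2$ and $\Gamma_R=A\lambda^2+B\lambda$. We insert these forms in Eq. (11) with $\gamma_c=\gamma_m$ at $t=2T_R$, which lies between $1.3$ and $1.5\,\mu$s. This gives $\gamma_m\ge\Gamma_E$.

The STM estimate of the largest rate is $0.01\,\mu{\rm s}^{-1}$ [5]. We allow twice this value, $\gamma_c=0.02\,\mu{\rm s}^{-1}$, to count both switching directions. At $\Delta_p=2\pi\times1$ GHz the published parameters give the following, with rates in $\mu{\rm s}^{-1}$.

| Defect | $A$ | $B$ | $\lambda$ | $\Gamma_R$ | Lower bound on $\gamma_m$ | Largest share of $\chi_E$ from $\gamma_j\le\gamma_c$ |
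|---|---|---|---|---|---|---|
| 1 | 14 | 7.7 | 0.140 | 1.35 | 0.27 | 7% |
| 2 | 4.4 | 9.1 | 0.135 | 1.31 | 0.080 | 25% |
| 3 | 3.3 | 10.5 | 0.142 | 1.56 | 0.067 | 30% |

No configuration of independent STM fluctuators, however untypical, reproduces these fits. If we use only $\chi_R\le1$ for $s\le T_R$, without assuming a Ramsey line shape, the bounds on $\gamma_m$ are halved and still exceed $\gamma_c$. The numbers inherit the uncertainty of the fits.

We do not apply Eq. (23) to these data. It requires the time dependence of $\chi_E$, which Ref. [4] could not resolve.

## IV. Dephasing by interacting fluctuators

### A. Magnitude of the echo dephasing

For any bath obeying detailed balance, define

$$\chi_0(t)=2\int_0^{t/2}\mathcal E(e^{isX})\,ds=\sum_j\nu_j\left[t-\frac{\sin v_jt}{v_j}\right]. \tag{24}$$

The second form applies when $X=\sum_jv_j\sigma_j$ and TLSs flip one at a time, with mean flip frequencies $\nu_j$. Its limits $\nu_jv_j^2t^3/6$ and $\nu_jt$ are the slow-TLS expressions averaged in Ref. [5].

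Equation (3) gives $\partial_s\langle e^{-isX}\psi\rangle=-\mathcal E(e^{isX},\psi)$. We integrate up to $s=t/2$ and use the Cauchy–Schwarz inequality and Eq. (5):

$$1-\sqrt{F_E}\le\left|1-\langle e^{-itX/2}\psi(t/2)\rangle\right|\le\tfrac12\sqrt{\chi_0(1-F_E)}.$$

Rearranging gives

$$1-F_E(t)\le4\tanh[\chi_E(t)/4]\le\chi_0(t). \tag{25}$$

For $\chi_E\le1$ this implies $\chi_E\le1.03\,\chi_0$. At given flip frequencies, the formula for slow independent TLSs thus bounds the echo exponent to within 3%, however strong the interactions.

To bound $\chi_0$ by the Ramsey signal, let the units of Sec. III A interact in pairs,

$$P(\sigma)\propto\prod_jp_j(\sigma_j)\prod_{j<k}e^{-U_{jk}(\sigma_j,\sigma_k)/T}. \tag{26}$$

Each transition changes one unit, at a rate that may depend on all the others. Let $\nu_j(\sigma_j,\sigma_j')$ be the mean frequencies of these transitions. We define $\gamma_j$ as the largest relaxation rate of the chain with rates $\nu_j(\sigma_j,\sigma_j')/p_j(\sigma_j)$. For independent units this is the previous definition. We also set

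$$u_{jk}=\frac{\max U_{jk}-\min U_{jk}}T,\qquad u_j=\sum_{k\ne j}u_{jk},\qquad\tilde\gamma=\max_j\gamma_je^{u_j}.$$

With $\phi_j(s)=\sum_{\sigma_j}p_je^{isX_j}$, Eq. (2) gives $\mathcal E(e^{isX})\le\sum_j\gamma_j(1-|\phi_j|^2)$.

We estimate the static signal $\Phi(s)=\langle e^{isX}\rangle$ using the bond representation of Edwards and Sokal [15]. Normalize each pair weight so that $W_{jk}\in[e^{-u_{jk}},1]$. Split it into a constant $e^{-u_{jk}}$ (bond absent) and a nonnegative remainder (bond present). Given the bonds, isolated units are independent of everything else and have laws $p_j$. Thus $|\Phi|$ is at most the mean of $\prod_jh_j$, where $h_j=|\phi_j|$ if unit $j$ is isolated and $h_j=1$ otherwise.

Given $\sigma$, the bonds are independent, and each is absent with probability $e^{-u_{jk}}/W_{jk}\ge e^{-u_{jk}}$. Adding a bond cannot decrease $\prod_jh_j$. We may therefore bound its mean by using independent bonds that are absent with probability exactly $e^{-u_{jk}}$.

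Finner's inequality [16] states that $\mathbb E\prod_jh_j\le\prod_j(\mathbb Eh_j^2)^{1/2}$ for nonnegative functions of independent variables, if each variable enters at most two functions. Each bond enters exactly two, so

$$|\Phi|^2\le\prod_j\left[1-e^{-u_j}(1-|\phi_j|^2)\right],\qquad\text{and hence}\qquad\mathcal E(e^{isX})\le-2\tilde\gamma\ln|\Phi(s)|. \tag{27}$$

It remains to compare $\Phi$ with the measured signal. By Eq. (3),

$$F_R(s)-\Phi(s)=-\int_0^s\mathcal E\big(e^{-i(s-s')X},\psi(s')\big)\,ds'.$$

The Cauchy–Schwarz inequality and Eq. (25) bound the modulus by $\chi_0(2s)/2$.

Now put $y=4\tanh[\chi_E(t)/4]$. By Eq. (25), the nondecreasing function $\chi_0$ reaches $y$ at some $t_1\le t$. For $s\le t_1/2$ we then have $|\Phi(s)|\ge|F_R(s)|-y/2$. Integrating Eq. (27) up to $t_1/2$ and extending the integral to $t/2$ gives

$$\boxed{y\le-4\tilde\gamma\int_0^{t/2}\ln\left[|F_R(s)|-y/2\right]ds,} \tag{28}$$

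provided $|F_R|>y/2$ on this interval. For weak interactions and small echo decay, this reduces to Eq. (11).

For defect 1 at $t=2T_R$ we have $y=0.40$. The integrand $-\ln(e^{-s/T_R}-y/2)$ is convex, and the trapezoidal bound gives $\tilde\gamma\ge0.13\,\mu{\rm s}^{-1}$. Keeping all $\gamma_j\le\gamma_c$ would require $u_j>1.8$ for some unit, even after tightly coupled TLSs have been grouped into single units.

Some dependence on the interactions is unavoidable. Take an odd number $N$ of equally coupled TLSs with energy $J(\sum_j\sigma_j)^2$ and Metropolis rates at most $\Gamma$. As $J/T\to\infty$, they act as one fluctuator with switching rate $(N+1)\Gamma/2$.

### B. Strain dependence

Let $X=\sum_jv_j\sigma_j$, and let TLS $j$ flip at a rate $c_j(\sigma)>0$ that obeys detailed balance. Interactions of any form are allowed. Write $\sigma^j$ for the configuration with $j$ flipped, $\nabla_jf=f(\sigma^j)-f(\sigma)$, and $q_j=\sigma_jc_j$. The rate that replaces $\gamma_m$ is

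$$\kappa=\max_{j,\sigma}\ \max\Big\{\sum_k|\nabla_jq_k|,\ \sum_k\frac{c_k}{c_j}|\nabla_kq_j|\Big\}. \tag{29}$$

In both sums the term $k=j$ is the relaxation rate of TLS $j$. The other terms measure how flips alter the rates of other TLSs. For independent TLSs, $\kappa=\gamma_m$.

Appendix C shows that

$$|F_E(t)-F_0(t)|\le\delta(\kappa t),\qquad F_0=\Big\langle\exp\Big(-\sum_jc_j(\sigma)\Big[t-\frac{\sin v_jt}{v_j}\Big]\Big)\Big\rangle, \tag{30}$$

where $\delta(z)=\sqrt z+3z/2$. At given $\kappa$, the error is independent of the number of TLSs, of their couplings to the probe, and of the total number of flips during the sequence.

The square bracket equals $v_j^2t^3(z-\sin z)/z^3$, with $z=|v_j|t$. The function $(z-\sin z)/z^3$ is decreasing; this is equivalent to $b(0,-z^2)\le2/3$, shown above. The replacement $t\to n^2t$, $\lambda\to\lambda/n^3$ with $n\ge1$ preserves $v_j^2t^3$ and lowers $z$. It therefore cannot increase $F_0$, and

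$$\boxed{F_E(n^2t;\lambda/n^3)\le F_E(t;\lambda)+\delta(\kappa t)+\delta(n^2\kappa t).} \tag{31}$$

Up to the stated error in the signal, weakening the coupling by a factor $n^3$ prolongs the echo by at most $n^2$. This is the $2/3$ limit for a slow interacting bath. A quadratic law would prolong it by $n^6$.

## V. Discussion and conclusions

Reference [5] showed that an average STM bath does not explain the observed echo and that fast TLSs can. We have replaced these two estimates by necessary conditions that hold sample by sample:

1. The Ramsey and echo signals bound the fastest relaxation rate from below, Eqs. (10) and (12). For the published fits, independent fluctuators with STM rates supply at most 7–30% of the echo exponent.
2. The strain exponent has the optimal bound (19). It cannot exceed $2/3$ in the slow limit, and it approaches 2 only under condition (23).
3. Interactions do not remove these restrictions unless they are themselves strong enough to make $\tilde\gamma$ or $\kappa$ large, Eqs. (28) and (31).

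The results assume classical Markov noise in equilibrium. They show that fast fluctuations are present, but do not decide between the TLSs of Ref. [6] and other fast modes. The bounds on $\beta$ assume that strain changes $\lambda$ without appreciably changing the bath. The bounds on the magnitude are evaluated at a single strain and need no such assumption. We do not claim that the constants in Eqs. (28) and (30), or the value $7/4$ in Eq. (22), are optimal.

The same bounds apply to any qubit with longitudinal noise of this kind. Equation (10) needs only two standard measurements and no model of the couplings.

## Appendix A: Dephasing rates due to unbiased TLSs

For $m=0$ and $v>0$, put $\psi_0=R\cos\vartheta$ and $\psi_1=iR\sin\vartheta$ in Eq. (7). For this TLS,

$$\dot\vartheta=v-\gamma\sin\vartheta\cos\vartheta,\qquad\dot\chi_R=v\tan\vartheta,\qquad\dot\chi_E(t)=\gamma\sin^2\vartheta(t/2).$$

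Before the first zero of $f_R$, the function $u=\tan\vartheta$ obeys $\dot u=v(1+u^2)-\gamma u\ge v-\gamma u$. Hence $u\ge v(1-e^{-\gamma s})/\gamma$, and $\chi_R\ge\chi_R^G$.

For the echo, $\ddot\chi_E(t)=\dot\vartheta(v-\dot\vartheta)$, evaluated at $t/2$. Since $\ddot\vartheta=-\gamma\dot\vartheta\cos2\vartheta$, we have $\dot\vartheta(t/2)\ge ve^{-\alpha/2}$, with $\alpha=\gamma t$. Thus $\ddot\chi_E/v^2$ is at most $e^{-\alpha/2}-e^{-\alpha}$ for $\alpha\le\ln4$, and at most $1/4$ afterwards.

Both bounds lie below $[2+(\alpha-2)e^{-\alpha}]/6$. For the first, this follows because $2e^\alpha-6e^{\alpha/2}+\alpha+4$ has no negative Taylor coefficient. For the second, it follows from $(2-\alpha)e^{-\alpha}\le1/4$. Therefore $\ddot\chi_E\le\partial_t^2(\gamma t\chi_R^G/6)$, and two integrations give $\chi_E\le\gamma t\chi_R^G/6$ at all times.

Finally, $\chi_R^G(t)/t^2=v^2\int_0^1(1-s)e^{-\gamma ts}ds$ decreases with $t$. We have $T_R\le T_E$, and no factor $f_{R,j}$ vanishes up to $T_R$. Summing over TLSs,

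$$1\le\frac{\gamma_mT_E}6\sum_j\chi^G_{R,j}(T_E)\le\frac{\gamma_mT_E^3}{6T_R^2}\sum_j\chi^G_{R,j}(T_R)\le\frac{\gamma_mT_E^3}{6T_R^2}.$$

This is Eq. (12).

## Appendix B: Strain exponent of a fast TLS

For $t\le T_E$, each TLS has $f\ge1/e$. If $x\le6$, Eq. (21) gives $\beta_j\le7/4$. We therefore take $x>6$.

**Location of $w_+$.** Since $(gt)^2x^2=\Pi(x^2)=(x^2-w_+)(x^2-w_-)$, Eq. (15) expresses $f$ as a convex combination of $e^{-x}G_\pm$, with weights $r_\pm(x^2-w_\mp)/x^2$. As $G_-\le G(0)\le G_+$, it follows that $e^{-x}G_+\ge1/e$.

For $0<\zeta\le x$, put $d=x-\zeta$ and $\rho=x/\zeta$. Then $G(\zeta^2)=1+\rho\sinh\zeta+\rho^2(\cosh\zeta-1)$, which gives

$$e^{-d}\le e^{-x}G(\zeta^2)\le e^{-d}\rho(1+\rho)/2. \tag{B1}$$

At $d=3/2$ we have $\rho\le4/3$, and the upper bound is below $1/e$. The increasing function $e^{-x}G(\zeta^2)$ thus reaches $1/e$ at a point $\zeta_1=x-d_1$, with $1\le d_1<3/2$, and $w_+\ge\zeta_1^2$. Equation (B1) also gives $d_1-1\le\frac32(\rho-1)=3d_1/2\zeta_1$.

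**The unbiased exponent.** For $x\ge4$ and $w\ge0$, every term of Eq. (17) is nonincreasing in $w$. Hence

$$b(x,w_+)\le b(x,\zeta_1^2)=2-\frac2{\zeta_1}+\frac{d_1-1}{\zeta_1}-\frac{2d_1}{\zeta_1^2}+\eta\le2-\frac2{\zeta_1}+\eta, \tag{B2}$$

where

$$\eta=\frac1{\cosh\zeta_1-1}+\frac{2(x-1)}{\zeta_1(e^{\zeta_1}-1)}.$$

Since $\zeta_1>9/2$, we have $\eta\le5e^{-\zeta_1}<3/(2\zeta_1^2)\le2/\zeta_1-2/x$. Thus $b(x,w_+)\le2-2/x$.

The equality in Eq. (B2) also shows that an unbiased TLS with $f=1/e$ has $\beta=2-2/x+O(x^{-2})$. This proves that the constant in Eq. (23) is optimal.

**The effect of bias.** Set $w_+=\zeta^2$, $w_-=-z^2$, $r=r_-$ and $H=\cosh\zeta-\cos z$. Written out, Eq. (16) is

$$\beta_j=(1-r)\left[\frac{\cosh\zeta+(x-1+4r)\frac{\sinh\zeta}{\zeta}}H+\frac{x(4r-2)}{\zeta^2}\right]-r\,\frac{\cos z+(x+3-4r)\frac{\sin z}z}H.$$

Using $H\ge\cosh\zeta-1$ and $-\sin z/z\le1/4$, we obtain

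$$\beta_j\le(1-r)\left[b(x,w_+)+Kr\right]+\epsilon r,\qquad K=\frac4\zeta\coth\frac\zeta2+\frac{4x}{\zeta^2},\qquad\epsilon=\frac{x+7}{4(\cosh\zeta-1)}.$$

Replacing $x$ by its upper bound $\zeta+3/2$ makes both $K$ and $\epsilon$ decreasing functions of $\zeta$. There are two cases.

- If $x\ge7$, then $\zeta>11/2$ and $K+\epsilon<1.69<2-2/x$. Hence $\beta_j\le2-2/x$.
- If $6<x<7$, then $K<2.1$, $\epsilon<0.08$ and $b<12/7$. Maximizing over $r$ gives $\beta_j\le12/7+(2.18-12/7)^2/8.4<7/4$.

Since $x\le\gamma_mt/2$, averaging over the TLSs proves Eq. (22).

## Appendix C: Echo of a slow interacting bath

Define

$$A(s,\sigma)=\sum_jc_j(\sigma)\int_0^s(1-\cos2v_js')\,ds',\qquad Z=e^{-A},\qquad\tilde\psi=e^{isX}Z.$$

Then $F_0(t)=\|\tilde\psi(t/2)\|^2$. With $g_j=\sin2v_js$ and $Q=\sum_jg_jq_j$, direct substitution gives

$$(L+iX-\partial_s)\tilde\psi=e^{isX}\Big[\sum_jc_je^{-2isv_j\sigma_j}\nabla_jZ-iQZ\Big]. \tag{C1}$$

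We bound the mean modulus of each term.

Since $|\nabla_kc_j|\le|\nabla_kq_j|$, Eq. (29) implies $\sum_kc_k|\nabla_kA|\le\kappa A$. By detailed balance, the two ends of a pair $\{\sigma,\sigma^j\}$ carry the same weight $Pc_j$. Assign each pair to the end with the larger $Z$, where $|\nabla_jZ|\le Z|\nabla_jA|$. This gives

$$\sum_j\langle c_j|\nabla_jZ|\rangle\le2\kappa\langle Ae^{-A}\rangle\le2\kappa/e. \tag{C2}$$

For the second term, let $Y=\|QZ\|$. Detailed balance gives $\langle q_jh\rangle=-\frac12\langle q_j\nabla_jh\rangle$ for any $h$, the summation by parts familiar from the method of exchangeable pairs [17]. We apply it to $h=Z^2Q$. On each pair, with $\sigma$ the end with the larger $Z$,

$$|\nabla_jh|\le Z^2(\sigma^j)|\nabla_jQ|+2Z^2(\sigma)|Q(\sigma)|\,|\nabla_jA|.$$

Consequently,

$$Y^2\le\frac12\sum_{j,k}\big\langle Z^2c_j|g_jg_k|\,|\nabla_jq_k|\big\rangle+2\kappa\langle Z^2A|Q|\rangle.$$

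In the first term we use $|g_jg_k|\le(g_j^2+g_k^2)/2$, both parts of Eq. (29), and $g_j^2\le2(1-\cos2v_js)$. In the second we use $AZ\le1/e$. The result is $Y^2\le\kappa\langle Z^2\dot A\rangle+2\kappa Y/e$, so that

$$Y\le\sqrt{\kappa\langle Z^2\dot A\rangle}+2\kappa/e.$$

Since $\int_0^\tau Z^2\dot A\,ds\le1/2$, it follows that $\int_0^\tau Y\,ds\le\sqrt{\kappa\tau/2}+2\kappa\tau/e$.

The propagator of Eq. (3) does not increase $\langle|\cdot|\rangle$. Integrating Eq. (C1) and using Eq. (C2) therefore gives

$$\langle|\psi(\tau)-\tilde\psi(\tau)|\rangle\le\sqrt{\kappa\tau/2}+4\kappa\tau/e.$$

Both functions have modulus at most 1, so $|F_E-F_0|$ is at most twice this bound at $\tau=t/2$. As $4/e<3/2$, Eq. (30) follows.
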